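# Exact Black Holes and Traversable Wormholes in Goroff–Sagnotti Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract:** Static spherically symmetric vacuum solutions of Einstein gravity with the cubic Goroff–Sagnotti term are studied at finite values of the coupling constant $\lambda$. It is proved that traversable wormholes with two asymptotically flat ends exist if and only if $\lambda<0$. The wormhole constructed is geodesically complete, with bounded curvature and positive mass. For the same sign of $\lambda$, an exact asymptotically flat black hole is shown to exist for every positive Wald entropy. The perturbative corrections to the Schwarzschild metric are obtained from a recursion, and they describe a black hole at every order. For large entropy the exact black hole is unique in its class, and the perturbation series is asymptotic to it, uniformly from the horizon to infinity. All proofs are analytic.

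## I. Introduction

When General Relativity (GR) is regarded as an effective theory, its first local, parity-even correction that survives in vacuum is cubic in the Weyl tensor. Goroff and Sagnotti (GS) found this operator as the two-loop counterterm of pure gravity [1]. The corresponding action is

$$
I=\frac1{16\pi}\int d^4x\sqrt{-g}\,\big(R+\lambda\,\mathcal C^3\big),\qquad 
\mathcal C^3=C_{\mu\nu}{}^{\rho\sigma}C_{\rho\sigma}{}^{\alpha\beta}C_{\alpha\beta}{}^{\mu\nu}. \tag{1}
$$

The Schwarzschild metric does not solve its equations, so one would like to know which static spherically symmetric (SSS) objects do. For a metric $-f\,dt^2+dr^2/g+r^2d\Omega^2$, a simple zero of $g$ is a black hole (BH) horizon if $f$ has a simple zero at the same radius. It is a wormhole (WH) throat if $f$ stays positive.

Most earlier work is perturbative [2–5]. Agrawal, Zerbini and Mishra [2] computed $f$ and $g$ to second order in their coupling $\omega=-\lambda/288$ and found a common zero. They asked whether the BH survives beyond this order, or whether WHs arise. Anselmi [3] had reached fourth order by computer, also with a common zero.

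At finite coupling, the global results we know of are numerical and concern $\lambda>0$. Daas, Laporte and Saueressig [6] integrated from infinity to a horizon, and reported that they could not connect the two regions for $\lambda<0$. Del Porro, Platania and Silveravalle [7] continued solutions with $\lambda>0$ through the horizon and found a one-way throat hidden behind it.

Here we answer both parts of the question of Ref. [2]. The BH survives to all orders, and for $\lambda<0$ the series is the asymptotic expansion of an exact BH. The same action also has a traversable WH, which the series does not detect. The main tool is a Komar-type mass function that is monotone along the relevant solutions.

In Sec. II we derive the equations of motion, and in Sec. III we classify the solutions that start at a throat or a horizon. Sec. IV treats WHs and Sec. V treats BHs at finite coupling. Sec. VI contains the expansion to all orders, with the error estimates given in two appendices. We conclude in Sec. VII. The signature is $(-+++)$ and $G_N=1$. The letters $c$ and $C$ denote positive constants that may change from line to line.

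## II. Equations of motion for SSS metrics

We write the metric as

$$
ds^2=r(\tau)^2\big(-h(\tau)^2dt^2+d\tau^2+d\Omega^2\big), \tag{2}
$$

and denote $d/d\tau$ by a dot. Then $f=N^2$ with $N=hr$, and $g=\dot r^2/r^2$. This is the conformal-to-Kundt form of Refs. [6, 8] in a different radial coordinate. The Weyl tensor has one independent component $W$:

$$
w=2-\frac{2\ddot h}{h},\qquad W=\frac w{r^2},\qquad \mathcal C^3=\frac{W^3}{18}. \tag{3}
$$

For the Schwarzschild metric $W=12M/r^3$. We also set

$$
\psi=-\frac\lambda6W^2,\qquad \xi=r^2\psi,\qquad \Phi=r^2-\xi,\qquad U=2\Phi+\tfrac23r^2w\psi. \tag{4}
$$

To obtain all the field equations, replace $d\tau$ by $\nu\,d\tau$ in (2). Up to a constant factor and a total derivative, the Lagrangian is

$$
L=h\nu\Big(r^2w+\frac{6\dot r^2}{\nu^2}+\frac{\lambda w^3}{18r^2}\Big),\qquad w=2-\frac{2}{h\nu}\frac d{d\tau}\frac{\dot h}{\nu}.
$$

We vary $r,h,\nu$ and then put $\nu=1$. Together with (3), the result is equivalent to

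$$
\ddot h=\Big(1-\frac w2\Big)h,\qquad 
\frac d{d\tau}(h\dot r)=\frac{hrw(3+\psi)}{18},\qquad 
\frac d{d\tau}(h\dot\Phi)=hU, \tag{5}
$$

and the constraint

$$
2h\dot h\dot\Phi+6h^2\dot r^2-h^2U=0. \tag{6}
$$

The second equation in (5) and the constraint (6) are Eq. (8) of Ref. [6] in the present variables.

It is convenient to introduce

$$
v=\frac{\dot r}r,\quad \eta=-\frac{\dot h}h,\quad \delta=v-\eta=\frac{\dot N}N,\quad P=\frac{\dot\Phi}{r^2},\quad \mu=3v-P-\eta(1-\psi), \tag{7}
$$

as well as

$$
K=hr^2\mu=3hr\dot r-h\dot\Phi+\dot h\Phi,\qquad Q=2K-h\dot\Phi=3h\dot\xi+2\dot h\Phi .
$$

Differentiating and using (5) and (6), one finds

$$
\frac d{d\tau}\frac{\dot\Phi}h=\frac{6\dot r^2}h,\qquad \dot K=\frac13hr^2w\psi,\qquad \dot Q=-2h\Phi. \tag{8}
$$

In GR, $K$ is the conserved Komar mass. In the variables (7), the equations give

$$
\dot\eta=\eta^2-1+\tfrac12w, \tag{9a}
$$
$$
\dot v=-v\delta+\tfrac1{18}w(3+\psi), \tag{9b}
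$$
$$
\dot\psi=2v(1-\psi)-P=\mu-\delta-\psi(2v+\eta), \tag{9c}
$$
$$
\dot\mu=-(v+\delta)\mu+\tfrac13w\psi. \tag{9d}
$$

The constraint takes the two equivalent forms

$$
3v^2-\eta P=1-\psi+\tfrac13w\psi, \tag{10a}
$$
$$
3v\delta+\eta\mu=(1-\eta^2)(1-\psi)+\tfrac13w\psi. \tag{10b}
$$

The first identity in (8) reads $\dot P=6v^2-(\eta+2v)P$. Differentiating (9c) therefore gives

$$
\ddot\psi+\eta\dot\psi=6v^2\psi-4v\mu+\tfrac19w(1-\psi)(3+\psi). \tag{11}
$$

All these equations are invariant under $\tau\to-\tau$, which reverses the signs of $v,\eta,P,\mu,K,Q$.

We call the end $\tau\to+\infty$ *asymptotically flat* if

$$
r\to\infty,\qquad N\to N_\infty\in(0,\infty),\qquad v\to1,\qquad \eta\to1,\qquad w=O(1). \tag{12}
$$

The definition at $\tau\to-\infty$ follows by reflection. A *traversable WH* is a smooth solution with $h,r>0$ for all $\tau\in\mathbb R$ and two such ends. The usual fall-off conditions imply (12), and the solutions constructed below satisfy those stronger conditions.

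## III. Solutions starting at a throat or a horizon

In this section $\lambda<0$, and the unit of length is $\ell=(-\lambda/6)^{1/4}$. We work on the branch $W>0$, where

$$
w=r^2\sqrt\psi=r\sqrt{r^2-\Phi}.
$$

Then (5) is an analytic system for $(h,r,\Phi)$ in the domain $h,r,\psi>0$. Since $dU=(2-w)\,d\Phi+\frac23rw(3+\psi)\,dr$, the left side of (6) is constant along its solutions. It is thus enough to impose (6) initially.

### A. Initial data

A reflection-symmetric throat has $h=1$ and $\dot h=\dot r=\dot\Phi=0$ at $\tau=0$. The constraint leaves one parameter:

$$
\psi_0\in(1,\infty),\qquad w_0=3\Big(1-\frac1{\psi_0}\Big),\qquad r_0^2=\frac{w_0}{\sqrt{\psi_0}}. \tag{13}
$$

A non-degenerate horizon has $h=0$ and $\dot h=1$ at $\tau=0$, after a rescaling of $t$. Its Wald entropy [9] is $S=\pi r^2(1+\lambda W^2/6)=\pi\Phi$. At fixed entropy there is again one parameter:

$$
\Phi(0)=\sigma=\frac S\pi>0,\qquad \psi_0\in(0,1),\qquad r_0^2=\frac\sigma{1-\psi_0}. \tag{14}
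$$

To solve near the horizon, put $H=h^2$ and $dx=h\,d\tau$. The system becomes

$$
H=2x+\int_0^x(x-s)(2-w)\,ds,\quad 
r=r_0+\int_0^x\!\frac{ds}{H(s)}\int_0^s\frac{rw(3+\psi)}{18},\quad 
\Phi=\sigma+\int_0^x\!\frac{ds}{H(s)}\int_0^sU. \tag{15}
$$

As $H/x=2+O(x)$, this is a contraction for pairs $(r,\Phi)$ that are close to $(r_0,\sigma)$ and holomorphic on a small disc. The solution is therefore unique, analytic in $x$, and continuous in $\psi_0$. The constraint holds because its left side vanishes at $x=0$. With the advanced time $t_+=t+\int dx/H$, the metric is $r^2(-H\,dt_+^2+2\,dt_+dx+d\Omega^2)$, which is analytic across the horizon.

For either family, let $(0,T)$ be the maximal interval of existence in the domain $h,r,\psi>0$. The quantities $h\dot r$, $\dot\Phi/h$ and $K$ start from non-negative values, and they increase strictly by (5) and (8). Hence

$$
v>0,\qquad P>0,\qquad \mu>0,\qquad \psi\le\max(1,\psi_0), \tag{16}
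$$

where the last bound follows from (9c). For horizon data $\Phi\ge\sigma$, so that $\psi<1$.

### B. The three possible behaviours

By (9a), once $\eta$ reaches $1$ it exceeds $1$ and keeps increasing. Each solution is therefore of exactly one of the following types:

- **Type I:** $\eta>1$ somewhere.
- **Type II:** $\eta<1$ throughout, and $T<\infty$.
- **Type III:** $\eta<1$ throughout, and $T=\infty$.

Type I is an open condition on $\psi_0$, by continuous dependence. We now show that type II is open too.

Suppose that $\eta<1$ throughout. The inequality $\dot\eta\ge\eta^2-1$ gives $\eta\ge-\coth\tau$. Integrating (9a), we obtain

$$
\int_{\tau_1}^{\tau_2}w\,d\tau\le2\,(1+\coth\tau_1+\tau_2-\tau_1). \tag{17}
$$

From (9b), $\dot v\le1-v+Cw$. So $v$ is bounded on $[\tau_1,T)$ for any $\tau_1\in(0,T)$, even when $T=\infty$. The positive functions $P$ and $\mu$ have the bounded sum $3v-\eta(1-\psi)$. Hence they are bounded there, and so is $\dot\psi$.

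If $T<\infty$, all variables have finite limits at $T$, and those of $h,r,v,\mu$ are positive. Maximality forces $\psi(T)=0$. If also $\dot\psi(T)=0$, then (11) gives $\ddot\psi(T)=-4v\mu<0$, and $\psi$ would be negative just before $T$. Thus $\dot\psi(T)<0$, and (9c) gives $\delta>\mu>0$ at $T$. Equation (10b) then excludes $\eta(T)=1$.

In a neighbourhood of this limiting state the vector field is bounded, $\eta<1$, and $\dot\psi\le-c$. Any solution that passes close enough to the limiting state reaches $\psi=0$ before it can leave the neighbourhood. By continuous dependence, type II is open.

An interval cannot be the union of two disjoint non-empty open sets. Consequently, *if one of the families (13), (14) contains solutions of types I and II, it contains one of type III.* This last step is the standard topological shooting method, used for instance in Refs. [10, 11].

### C. Asymptotic flatness

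We prove in four steps that every solution of type III is asymptotically flat and has positive mass.

*Step 1: $r\to\infty$ and $\psi\to0$.* If $r$ were bounded, $hr^2\mu\ge K(1)>0$ would give $h\ge c$ for $\tau\geq1$. Since $\dot\Phi/h$ increases, $\Phi$ would be unbounded, contradicting $\Phi<r^2$. Hence $r\to\infty$.

As $\dot\psi$ is bounded, $\psi$ stays above $\psi(\tau)/2$ for a time $c\,\psi(\tau)$ after $\tau$. Then (17) gives $r^2\psi^{3/2}\le C$, so that

$$
\psi\le Cr^{-4/3},\qquad \int_\tau^{\tau+1}w\psi\le Cr(\tau)^{-4/3}. \tag{18}
$$

*Step 2: $u=\mu-\delta\to0$.* By (9c), the integral of $u$ over $[\tau,\tau+s]$ tends to zero for each fixed $s>0$. For large $\tau$ we have $\dot\mu\ge-C$ and $\dot\delta\le C+w(\psi-6)/18\le C$. Thus $\dot u\ge-C$, and

$$
\frac1s\int_{\tau-s}^\tau u-Cs\le u(\tau)\le\frac1s\int_\tau^{\tau+s}u+Cs .
$$

Letting $\tau\to\infty$ and then $s\to0$ proves the claim.

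*Step 3: the mass.* Equation (10b) now gives $v(v+2\delta)\ge1-o(1)$, and hence $(v+\delta)^2\ge1-o(1)$. Since $v+\delta=v+\mu-u\ge-o(1)$, it follows that $v+\delta\ge1-o(1)$. Then (9d) and (18) give $\mu\to0$, so $\delta\to0$. Because $\eta<1$, both $v$ and $\eta$ tend to $1$.

The radius therefore grows exponentially in $\tau$. By (18) and (9d), $\psi$ and $\mu$ decay exponentially. Integration of $\dot N/N=\mu-\dot\psi-\psi(2v+\eta)$ shows that $N\to N_\infty\in(0,\infty)$. By (8) and (18), $K(\tau+1)-K(\tau)\le Cr^{-1/3}$. So $K$ increases to a finite limit $N_\infty M$, and

$$
r\mu\to M>0 .
$$

*Step 4: the curvature.* For a constant $A>0$, put $D=\psi-A^2r^{-6}$. This function tends to zero and has the sign of $rw-A$. From (11), (9b) and (18),

$$
h\frac d{d\tau}\frac{\dot D}h=\Big(\frac13+o(1)\Big)w-\frac{4M+o(1)}r .
$$

Let $A>12M$. For large $\tau$ the right side is at least $c/r$ wherever $D\ge0$, so $D$ has no positive local maximum there. If $D$ were positive for all large $\tau$, then $\dot D/h$ would grow at least linearly, and $D$ could not tend to zero. Therefore $D\le0$ eventually. For $A<12M$ the same argument applies to $-D$. We conclude that $rw\to12M$.

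Finally, integrate (9a) from infinity:

$$
1-\eta(\tau)=\frac12\int_\tau^\infty w(s)\,e^{-\int_\tau^s(1+\eta)}\,ds .
$$

This gives $r(1-\eta)\to2M$. Equation (10b) then gives $r\delta\to M$, so that $r(1-v)\to M$. After rescaling $t$,

$$
f=1-\frac{2M}r+o(r^{-1}),\qquad g=1-\frac{2M}r+o(r^{-1}),\qquad r^3W\to12M>0. \tag{19}
$$

By (9a) and (9b), $\dot v$ and $\dot\delta$ are $O(1/r)$. Up to sign, the frame components of the Riemann tensor are $1-v^2$, $\dot v$, $v\delta$ and $\dot\delta-\eta\delta$, each divided by $r^2$. They are all $O(r^{-3})$.

## IV. Traversable wormholes

### A. Existence for $\lambda<0$

We show that the throat family (13) contains types I and II. The constants in this subsection do not depend on $\psi_0$.

*Large $\psi_0$ gives type I.* Let $\psi_0\ge6$, so that $w_0\ge5/2$, and suppose that $\eta<1$ throughout. By Sec. III, $\psi\to0$ as $\tau\to T$. Let $\tau_2$ be the first time at which $\psi=2$.

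At any point of $[0,\tau_2]$ where $2v=\eta$, Eqs. (9a) and (9b) give

$$
\frac d{d\tau}(2v-\eta)=1-\frac{\eta^2}2+\frac{w(2\psi-3)}{18}>0 .
$$

Hence $2v\ge\eta$ on this interval. Using (9c),

$$
2\psi\,\frac{\dot w}w=\mu+v+(2v-\eta)(\psi-1)\ge0 .
$$

Thus $w\ge5/2$ and $\dot\eta\ge w/10$ on $[0,\tau_2]$. As a consequence,

$$
0\le\eta<1,\qquad \tau_2\le4,\qquad \int_0^{\tau_2}w\le10 .
$$

On the same interval $\Phi<0$, so $Q\ge0$ by (8). This means $3\dot\xi\ge2\eta\Phi\ge-2\xi$, and therefore

$$
w\sqrt\psi=\xi\ge e^{-8/3}w_0\sqrt{\psi_0}.
$$

Choose a subinterval $J$ on which $\psi$ passes from $3$ to $2$ while staying in $[2,3]$. On $J$ we have $w\ge c\sqrt{\psi_0}$. Equation (10b) gives $3v(v-1)\le w$ there, and (9c) then gives $-\dot\psi\le C\sqrt w$. So

$$
1\le C\int_J\sqrt w\le C\psi_0^{-1/4}\int_Jw\le C\psi_0^{-1/4}.
$$

This is false for large $\psi_0$, and such data are of type I.

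*$\psi_0$ close to $1$ gives type II.* In this limit $w_0\to0$, so we may assume $\psi_0\le3/2$ and $w_0\le1/4$. As long as $r\le2r_0$, we have $w\le4w_0\le1$ and $h/2\le\ddot h\le h$. It follows that

$$
0\le\dot h\le h,\qquad \cosh(\tau/\sqrt2)\le h\le\cosh\tau,\qquad \int_0^\tau h\le2h .
$$

The second equation in (5) then gives $v\le2w_0$. These bounds therefore hold up to the smaller of $T$ and $\tau_*=\ln2/(2w_0)$.

Suppose that $T>\tau_*$. On $[0,1]$, the first identity in (8) gives $\Phi\le Cr_0^2w_0^2$. For small $w_0$ this implies $\psi\ge1/4$ and $w\ge w_0/3$ on $[0,1]$, and hence $\dot r\ge c\,r_0w_0\tau$ there. Using (8) again, $\dot\Phi\ge c\,r_0^2w_0^2h$ for $\tau\ge1$. Therefore

$$
\frac{\Phi(\tau_*)}{r_0^2}\ge-\frac12+c\,w_0^2\cosh\frac{\tau_*-1}{\sqrt2}.
$$

The right side diverges as $w_0\to0$, whereas $\Phi<r^2\le4r_0^2$. Thus $T\le\tau_*$ and $\eta\le0$ throughout, so the solution is of type II.

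By Sec. III B, some $\psi_0$ gives a solution of type III. Its even extension is an analytic solution on $\mathbb R$, and both ends obey (19). The radius has a single minimum, at $\tau=0$, where $\ddot r>0$, $g=0$ and $f>0$. Restoring $\ell$ in (13),

$$
r_0^4=9\ell^4\,\frac{(\psi_0-1)^2}{\psi_0^3}\le\frac43\ell^4=\frac29|\lambda| .
$$

The spatial metric is complete, and $N$ lies between two positive constants. Along any geodesic, conservation of energy then bounds both the spatial speed and the rate of change of $t$ with respect to the affine parameter. The space-time is thus geodesically complete.

### B. Non-existence for $\lambda\ge0$

In a traversable WH, $v$ must vanish somewhere. For $\lambda=0$ we have $P=2v$, and (10a) forbids this.

Now let $\lambda>0$, and suppose that a traversable WH exists. We assume neither reflection symmetry nor a fixed sign of $W$. Here $\psi\le0$, so $\Phi\ge r^2$ diverges at both ends. Since $\dot\Phi/h$ is non-decreasing, $P$ has a zero $\tau_*$, with $P\le0$ to its left and $P\ge0$ to its right.

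At any zero of $w$, the definition (4) gives $\psi=\dot\psi=0$ and $\ddot\psi\le0$. Equations (9c), (10a) and (11) then give

$$
P=2v,\qquad v\ne0,\qquad v\mu\ge0. \tag{20}
$$

In particular $w(\tau_*)\ne0$. Let $(\tau_-,\tau_+)$ be the largest interval around $\tau_*$ on which $w\ne0$. If $\tau_+$ is finite, then $v>0$ and $K\ge0$ at $\tau_+$. If $\tau_-$ is finite, then $v<0$ and $K\le0$ at $\tau_-$.

*Case $w>0$.* By (8), $K$ decreases strictly on the interval. We claim that $K\ge0$ there. This is clear if $\tau_+$ is finite. If $\tau_+=\infty$ and $K$ is negative somewhere, then $\mu\le-c/r$ for large $\tau$. Moreover $\eta<1$ by (9a) and (12), and $\psi=O(r^{-4})$. For large $\tau$, (10b) then gives $\delta>0$, and (9c) gives $\dot\psi<0$. A negative decreasing function cannot tend to zero, so the claim holds.

The reflected argument gives $K\le0$ on the same interval. This contradicts strict monotonicity.

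*Case $w<0$.* The function $v$ is negative near $\tau_-$ and positive near $\tau_+$, so it has a zero $\tau_0$ in between. There $\eta P<0$ by (10a). After a reflection if necessary, $P(\tau_0)>0>\eta(\tau_0)$. Both signs persist on $[\tau_0,\tau_+)$, by (8) and (9a). Since $\eta$ cannot then tend to $1$, $\tau_+$ is finite.

Using $hr^2(P-3v)=\dot h\Phi-K$, we find on this interval

$$
\frac d{d\tau}\big[hr^2(P-3v)\big]=hr^2\Big(1-\psi-\eta P-\frac w2+\frac{w\psi}6\Big)>0 .
$$

Hence $P>3v$ at $\tau_+$. But (20) gives $P=2v>0$ there, which is a contradiction.

We have proved the following.

**Theorem 1.** *The action (1) admits an SSS traversable WH with two asymptotically flat ends if and only if $\lambda<0$. For every $\lambda<0$ there is one that is analytic, reflection symmetric and geodesically complete, with bounded curvature. Both ends have positive mass and obey (19). It has a single throat, of radius $r_0\le(2|\lambda|/9)^{1/4}$.*

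We add two remarks. First, the WH shrinks as $|\lambda|^{1/4}$ when $\lambda\to0$, so an expansion in $\lambda$ at fixed mass cannot find it. Second, there is no conflict with Ref. [7], where the throat lies in the non-static region behind a horizon.

For comparison, the non-symmetric WHs found numerically in Einstein–Weyl gravity have a singular second side [12]. Those reported in Einsteinian cubic gravity are asymptotically anti-de Sitter with a deficit [13]. WH metrics can also be realized in purely metric theories designed for the purpose [14]. In Theorem 1 the action is fixed in advance and both ends are flat.

## V. Black holes at finite coupling

We return to $\lambda<0$ and $\ell=1$. We fix $\sigma>0$ and consider the horizon family (14).

### A. Small horizon curvature

From (5),

$$
\frac d{d\tau}(h\dot\xi)=hr^2\Big[2v^2-2(1-\psi)+\frac{w(3-5\psi)}9\Big].
$$

Where $\eta\le0$, Eq. (10a) gives $v^2\le(1-\psi)/3+w\psi/9$, so that

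$$
\frac d{d\tau}(h\dot\xi)\le\frac13h\Phi\,(w-4). \tag{21}
$$

Consider the initial interval on which $\tau\le1$ and $w\le2$. There $\tau\le h\le\sinh\tau$, $\eta<0$ and $v<1$. Integration of (21) gives $\dot\xi\le-\sigma\tau/4$. In particular $w=r\sqrt\xi\le e\,w_0$.

For small $\psi_0$ we have $e\,w_0<2$ and $\xi_0<\sigma/8$. The condition $w\le2$ then persists, and $\xi$ reaches zero before $\tau=1$. The solution is of type II.

### B. A bound on the curvature

We now show that every horizon solution of type II or III satisfies

$$
v\le1,\qquad r^2\psi^{5/2}\le C_0, \tag{22}
$$

where $C_0$ is independent of $\sigma$ and $\psi_0$.

The function $v$ starts at zero. In type III it tends to $1$. In type II we have $v(T)<1$, by (10a) if $\eta(T)\le0$ and by (10b) otherwise. So if the first bound fails, $v$ has an interior maximum with $v>1$. At this maximum (9b) gives

$$
w(3+\psi)=18v\delta,\qquad \frac{w\psi}3=\kappa v\delta,\qquad \kappa=\frac{6\psi}{3+\psi}<\min\Big(2\psi,\frac32\Big).
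$$

If $\eta\ge0$, then $1-\eta^2\le2v\delta$, and (10b) gives $3v\delta\le2v\delta$. This is impossible because $\delta>0$.

If $\eta<0$, then (10a) reads

$$
-\eta\,(P-\kappa v)=1-\psi-(3-\kappa)v^2<0 .
$$

Hence $P<\kappa v$ and $\dot\psi>-\kappa v$. It follows that

$$
\frac d{d\tau}\ln\big[w(3+\psi)\big]>v\Big(2-\frac{9(1+\psi)}{(3+\psi)^2}\Big)\ge\frac78v .
$$

Moreover $w>9/2$, so $\dot\eta>0$. Differentiating (9b), we obtain

$$
\ddot v=v\dot\eta+\frac1{18}\frac d{d\tau}\big[w(3+\psi)\big]>0,
$$

which is impossible at a maximum. Thus $v\le1$.

Next we bound $P$. Since $\frac23\psi\le\frac16(3+\psi)$ and $r$ increases, (5) gives

$$
h\dot\Phi\le2r^2\int_0^\tau h+3hr\dot r .
$$

The function $he^\tau$ increases, so $P\le2(e-1)+3<7$ for $\tau\le1$. For $\tau\ge1$, positivity of $\mu$ gives $P<3+\coth1<7$. Hence $\dot\psi\ge-7$ everywhere.

Given $\tau$, put $s=\psi(\tau)/14$. The solution exists on $[\tau,\tau+s]$, with $\psi\ge\psi(\tau)/2$. Applying (17) to $[\tau+s/2,\tau+s]$ gives $r(\tau)^2\psi(\tau)^{1/2}s\le C/s$. This is the second bound in (22).

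As $\psi_0\to1$ at fixed $\sigma$, the horizon radius diverges and (22) fails. Such data are therefore of type I. The family contains types I and II, and Sec. III gives the following.

**Theorem 2.** *For every $\lambda<0$ and every $S>0$, the action (1) has an SSS BH of Wald entropy $S$. The metric is analytic in the exterior and across a non-degenerate horizon, and it obeys (19) with $M>0$. On and outside the horizon, $W>0$ and $g\le1$.*

The coupling need not be small, and its sign is the one left open in Ref. [6]. In the four-derivative Einstein–Weyl theory, a non-Schwarzschild BH has recently been shown to exist by a computer-assisted method [15].

## VI. The corrected Schwarzschild metric to all orders

We now take $\sqrt\sigma$ as the unit of length and $z=\sqrt\Phi\ge1$ as the radial coordinate. The horizon is then at $z=1$ for every coupling. A prime denotes $d/dz$, and the expansion parameter is

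$$
\epsilon=-\frac{\lambda}{6\sigma^2}=\frac{48\pi^2\omega}{S^2}.
$$

Define $n$, $B$, $b$ and $Y$ by

$$
\frac{\dot\Phi}h=\frac{2z^3}n,\qquad h\dot\Phi=2nB,\qquad b=z-B,\qquad Y=z^3W .
$$

The following quantities are explicit functions of $Y$ and $z$:

$$
\psi=\frac{\epsilon Y^2}{z^6},\qquad r=\frac z{\sqrt{1-\psi}},\qquad \theta=\frac{Y\psi}{3(1-\psi)^2},\qquad G=\frac{Y(3+\psi)}{18(1-\psi)^{3/2}}. \tag{23}
$$

The last equation in (5) becomes $(nB)'=n(1+\theta/z)$. Together with the second equation in (5) and the first in (8), it gives

$$
zBr''+(b+\theta)r'=G, \tag{24a}
$$
$$
b'=-\frac\theta z-\frac{3B}z\,(r'^2-1),\qquad b(1)=1, \tag{24b}
$$
$$
\frac{n'}n=-\frac3z\,(r'^2-1),\qquad n(\infty)=1. \tag{24c}
$$

The condition on $n$ normalizes $t$. The metric functions are

$$
f=\frac{n^2r^2}{z^2}\Big(1-\frac bz\Big),\qquad g=\frac{z^2r'^2}{r^2}\Big(1-\frac bz\Big). \tag{25}
$$

For an exact BH, Sec. III C gives $P=2-2M/r+o(1/r)$. Since $B/z=P^2/[4(1-\psi)^2]$ and $r'=2zv/(rP)$, we have

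$$
b\to2M,\qquad Y\to12M,\qquad r'\to1\qquad(z\to\infty). \tag{26}
$$

### A. The recursion

Insert $b=\sum\epsilon^kb_k$, $Y=\sum\epsilon^kY_k$ and $n=\sum\epsilon^kn_k$ into (24). At order zero, $b_0=n_0=1$ and $Y_0=6$, which is the Schwarzschild metric.

Suppose that the coefficients of order less than $k$ are polynomials in $1/z$. By (23), they determine the order-$k$ coefficients of $r-z$ and $\theta$. These are polynomials in $1/z$, divisible by $z^{-5}$ and $z^{-6}$ respectively. Equation (24b) then gives $b_k'$ as a polynomial divisible by $z^{-6}$. No logarithm appears on integration, and $b_k(1)=0$ fixes the constant. Next, (24a) gives $Y_k$ algebraically, and (24c) gives $n_k$. By induction, all coefficients are uniquely determined polynomials in $1/z$.

The functions $f$ and $g$ in (25) share the factor $1-b/z$, which has a simple zero at $z=1$. Their other factors are $1+O(\epsilon)$, with coefficients regular at $z=1$. So $f$ and $g$ vanish together at every order.

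The relations $r=z+O(\epsilon)$ and $2M=\sqrt\sigma\,(1+O(\epsilon))$ can be inverted formally. This yields the usual series at fixed $r$ and $M$, which is unique once $t$ is normalized.

The first steps of the recursion give

$$
b_1=6-\frac{108}{z^5}+\frac{102}{z^6},\qquad Y_1=36+\frac{2592}{z^5}-\frac{3132}{z^6},\qquad n_1=-\frac{90}{z^6},
$$
$$
b_2'=\frac{6480}{z^6}-\frac{11016}{z^7}+\frac{933120}{z^{11}}-\frac{2200608}{z^{12}}+\frac{1284984}{z^{13}} .
$$

Hence

$$
2M=1+6\epsilon-\frac{2214}{11}\epsilon^2+\dots,\qquad r_H=1+18\epsilon-2538\,\epsilon^2+\dots
$$

In terms of $M$ and $\omega$,

$$
r_H=2M+\frac{72\,\omega}{M^3}-\frac{419904\,\omega^2}{11M^7}+O(\omega^3). \tag{27}
$$

This agrees with the zero of the second-order function $g$ of Ref. [2].

### B. Relation to the exact solution

The coupling multiplies the highest derivative of $Y$ in (24a). The perturbation is therefore singular, and the recursion alone does not show that the series approximates any solution. The required estimates are proved in Appendices A and B. With them, the result of this section is the following.

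**Theorem 3.** *(i) For either sign of $\lambda$, the perturbatively corrected Schwarzschild metric describes a BH at every order.*

*(ii) For $\lambda<0$ and sufficiently small $\epsilon$, there is exactly one asymptotically flat SSS BH of entropy $S$ that has a regular non-degenerate horizon and $W>0$ on and outside it.*

*(iii) For every $k$, the mass of this BH and its functions $r(z)$, $f(z)$, $g(z)$ differ from their order-$k$ expansions by $O(\epsilon^{k+1})$ as $\epsilon\to0^+$, uniformly for $1\le z<\infty$.*

Part (i) extends the finite-order computations of Refs. [2, 3], and a polynomial form of the coefficients was already observed in Ref. [3]. Parts (ii) and (iii) show that, for $\lambda<0$, those computations approximate an exact solution.

## VII. Conclusion

We have studied the SSS sector of Einstein gravity with the GS term without expanding in the coupling. The sign of $\lambda$ decides whether two-ended, asymptotically flat traversable WHs exist. For $\lambda<0$, that is $\omega>0$, the theory contains a singularity-free WH of positive mass, as well as BHs of every positive entropy. The perturbation series around the Schwarzschild metric describes a BH at every order, and it is asymptotic to the exact large BHs.

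These are statements about the action (1) taken as exact. At the WH throat $\ell^2W>1$, so operators of higher dimension would matter in a complete effective theory. Outside the large BHs, by contrast, $\ell^2W$ is uniformly small.

We have not proved uniqueness of the WH or of the small BHs, and we have not studied stability or the BH interior. The existence of exact BHs for $\lambda>0$ also remains to be proved.

## Appendix A: Uniform bounds for large black holes

Consider any BH in the class of Theorem 3(ii). It solves (15), and it is of type III because $\eta\to1$. The constants below do not depend on the solution or on $\epsilon$, which is taken small.

Since $r^2/\ell^2\ge\epsilon^{-1/2}$, the bound (22) gives $\psi\le C\epsilon^{1/5}$. Writing $y=r-z$, we therefore have

$$
\tfrac12\epsilon Y^2\le z^5y\le\epsilon Y^2,\qquad \frac yz\le\frac1{35},\qquad G-\theta\ge\frac Y7 . \tag{A1}
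$$

Introduce the operator

$$
\mathcal L\phi=zB\phi''+(b+\theta)\phi'=\frac{z^2}n\Big(\frac{nB}z\phi'\Big)'. \tag{A2}
$$

If $z^m\phi$ has a maximum on $[1,\infty)$, then at that point

$$
\mathcal L\phi\le\big[m(m+1)B-m(b+\theta)\big]\frac\phi z . \tag{A3}
$$

At an interior point this follows from $\phi'=-m\phi/z$ and $\phi''\le m(m+1)\phi/z^2$. At $z=1$ it follows from $B=0$, $b=1$ and $\phi'\le-m\phi$.

By (24a), $\mathcal Ly=G-\theta-b$. At a maximum of $z^my$ we thus have

$$
\frac Y7\le m(m+1)y+b\Big(1-m(m+2)\frac yz\Big). \tag{A4}
$$

*First bound on $y$.* Take $m=3$. The maximum exists because $z^3y\to0$. Since $b\le z$, (A4) gives $Y\le7z$ at that point. Hence $y\le49\epsilon z^{-3}$ everywhere.

*Upper bound on $b$.* By (24c), $n'/n\le-6y'/z$. Integrating by parts gives $n(s)/n(z)\ge1-6y(s)/s$ for $s\le z$. Since $(nB)'\ge n$,

$$
B\ge\int_1^z\Big(1-\frac{6y(s)}s\Big)ds .
$$

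It follows that $B\ge(z-1)/2$ and $b\le2$.

*Bound on $Y$.* Take $m=5$. By (26), $z^5y\to18\epsilon\,b(\infty)^2\le72\epsilon$. If the supremum of $z^5y$ exceeds this limit, it is attained, and (A4) gives $Y\le21$ at that point. In both cases (A1) gives $Y\le30$ everywhere.

*Lower bound on $b$.* The inequality $g\le1$ reads $Br'^2/z\le(1-\psi)^{-1}$. Then (24b) gives $(z^3b)'\ge-C\epsilon z^{-3}$, so $b>0$.

*Derivatives.* The same inequality bounds $r'$ for $z\ge2$. For $z\le2$ we use

$$
\frac{nB}z\,r'=\int_1^z\frac{nG}{s^2}\,ds\le C\int_1^zn\,ds\le CnB .
$$

Thus $0<r'\le C$ everywhere. Equations (24a) and (24b) now bound $zBr''$ and $b'$. As $r'\to1$, we also have $|r'-1|\le C/z$, and (24c) then bounds $\ln n$. In summary,

$$
0<Y\le30,\quad 0<b\le2,\quad \frac{z-1}2\le B\le C(z-1),\quad c\le n\le C,\quad |b'|+|r'|+zB|r''|\le C. \tag{A5}
$$

## Appendix B: Error estimate and uniqueness

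Let $(Y,b)$ be an exact solution as in Appendix A. We compare it with a smooth pair $(\tilde Y,\tilde b)$ that has finite limits at infinity, and define $\tilde r,\tilde\theta,\tilde G$ by (23). Assume that

$$
\tilde b(1)=1,\quad \tilde Y(\infty)=6\tilde b(\infty),\quad 5\le\tilde Y\le7,\quad |\tilde r'-1|\le\frac{C\epsilon}z,\quad (z-1)|\tilde r''|\le C. \tag{B1}
$$

Assume also that the pair solves (24a) with an error at most $\rho$, and (24b) with an error at most $\rho/z^2$. Put

$$
\Delta=r-\tilde r,\qquad d=\sup|Y-\tilde Y|,\qquad \beta=\sup\frac{|b-\tilde b|}{1-1/z}.
$$

Both suprema are finite. By (23), $z^5\Delta/\epsilon$ equals $Y-\tilde Y$ times a factor lying between two positive constants. Also $|\theta-\tilde\theta|\le C\epsilon z^{-6}|Y-\tilde Y|$.

Subtracting the two versions of (24a), with $\mathcal L$ built from the exact solution, gives

$$
\mathcal L\Delta=\Big(\frac16+O(\epsilon)\Big)(Y-\tilde Y)+O(\beta+\rho). \tag{B2}
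$$

At a positive maximum of $z^5\Delta$, (A3) gives $\mathcal L\Delta\le30\Delta\le C\epsilon(Y-\tilde Y)$. So $Y-\tilde Y\le C(\beta+\rho)$ at that point. A negative minimum is treated in the same way. At infinity, $|Y-\tilde Y|\le6\beta$ by (26) and (B1). Therefore

$$
d+\sup|\mathcal L\Delta|\le C(\beta+\rho). \tag{B3}
$$

Subtracting the two versions of (24b) gives

$$
(b-\tilde b)'=-E\Delta'+\frac{O(\epsilon\beta+\epsilon d+\rho)}{z^2},\qquad E=\frac{3B}z\,(r'+\tilde r').
$$

By (A5) and (B1), $|E|\le C(1-1/z)$ and $|E'|\le C$. We integrate from $1$ to $z$, treat the first term by parts, and use $|\Delta|\le C\epsilon d\,z^{-5}$. The result is

$$
\beta\le C(\epsilon\beta+\epsilon d+\rho).
$$

For small $\epsilon$, this and (B3) imply $\beta+d\le C\rho$.

Finally, integrate (A2) with $\phi=\Delta$, starting from $1$ if $z\le2$ and from infinity if $z\ge2$. This gives $|\Delta'|\le C\rho/z$. Altogether,

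$$
|Y-\tilde Y|+|b-\tilde b|+z\,|r'-\tilde r'|\le C\rho\qquad(1\le z<\infty). \tag{B4}
$$

Now let $(\tilde Y,\tilde b)$ be the series truncated at order $k$. It satisfies (B1) for small $\epsilon$. Its errors in (24a) and (24b) are analytic in $(\epsilon,1/z)$ and vanish through order $\epsilon^k$, and the second carries a factor $z^{-6}$. We may thus take $\rho=C_k\epsilon^{k+1}$. Then (B4) and (24c) give the same order of error for $n$. Equations (23), (25) and (26) now prove Theorem 3(iii).

The case $k=0$ shows that every exact solution has $|Y-6|\le C\epsilon$ and $|r'-1|\le C\epsilon/z$. By (A5) and (26), it therefore satisfies (B1) itself. Comparing two exact solutions, with $\rho=0$, shows that they coincide. Together with Theorem 2, this proves Theorem 3(ii).
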